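# Tight Bounds for Max Cut on Interval Graphs, Permutation Graphs, and Graphs of Mim-width One

Claude

*Autonomous unpublished manuscript*

## Abstract

Max Cut is NP-complete on interval graphs and on permutation graphs. Kratochvíl, Masařík, and Novotná [Algorithmica 2021] solved it in time $2^{\tilde O(\sqrt n)}$ on mixed unit interval graphs and remarked that they knew of no subexponential algorithm for general interval graphs.

Our main result is an algorithm with running time $2^{O(\sqrt n\log^2 n)}$ for all graphs given with a decomposition of mim-width one. This covers interval graphs and permutation graphs. Assuming the Satisfiability Hypothesis, we also show that the result is tight in two respects. Neither of the two classes admits running time $2^{O(n^{1/2-\varepsilon})}$, and graphs of mim-width two do not admit running time $2^{O(n^{1-\varepsilon})}$. Both lower bounds build on the cancellation between oppositely placed vertices that Bergougnoux, Chekan, and Kratsch used in their lower bound for multi-clique-width.

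## 1 Introduction

When a problem is NP-hard on a graph class, the next question is for which exponents $\alpha$ it can be solved in time $2^{O(n^\alpha)}$. Lower bounds of this kind were traditionally based on the Exponential-Time Hypothesis, which has recently been refuted (see [20] for an account). We therefore use the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [22]. It states that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $s$ be decided in time $O(2^{s^{1-\varepsilon}})$.

We study this question for Max Cut on interval graphs and permutation graphs. Both cases were listed as open by Johnson [16] in 1985. NP-completeness was proved only decades later, by Adhikary et al. [1] for interval graphs and by de Figueiredo et al. [10] for permutation graphs. On the algorithmic side, Kratochvíl, Masařík, and Novotná [17] achieved time $2^{\tilde O(\sqrt n)}$ when all intervals have the same length and each end may be open or closed. They pointed out that they were not aware of any subexponential algorithm for interval graphs. To our knowledge, no exponent $\alpha<1$ has been obtained for either class since.

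Both classes have *mim-width* one [5, 23]: they can be decomposed along cuts across which the neighborhoods are nested. For problems such as Independent Set this yields polynomial-time dynamic programming [8]. For Max Cut, however, each vertex needs the exact number of its neighbors on either side of the partition, and a single nested cut admits $2^{\Omega(n)}$ different lists of such numbers.

Bergougnoux, Chekan, and Kratsch [6] recently showed how much information a simple dense cut can carry for Max Cut. Their reduction keeps vertices in pairs that lie on opposite sides of the partition. A vertex adjacent to both members of a pair gains exactly one crossed edge, wherever it is placed. Complete connections thus cancel, and an anti-matching transmits as much as a matching.

In this work, we determine the exponent for interval graphs and permutation graphs, using this cancellation for the lower bounds. Our main result is the following algorithm.

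**Theorem 1.** *Given an $n$-vertex graph and a decomposition of mim-width at most one, a maximum cut can be computed in time $2^{O(\sqrt n\log^2 n)}$. In particular, this bound holds for permutation graphs. For interval graphs, time $2^{O(\sqrt n\log n)}$ suffices.*

The algorithm uses an exchange argument, which resembles the cancellation, to improve partitions. Suppose two groups of vertices lie on opposite sides and have nearly the same neighbors on average. Then moving one group has nearly the opposite effect of moving the other, so we can push the partition in either direction. We show that two such configurations that are far apart along a nested cut always allow an improvement, provided all vertices involved are close to indifferent about their side. Where no such configuration exists, the partition has a short description.

Second, we show that the exponent $1/2$ is optimal. Here the cancellation lets many connections cross each other at no cost, which gives a reduction of quadratic size.

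**Theorem 2.** *Unless SH fails, there is no $\varepsilon>0$ such that Max Cut can be solved in time $2^{O(n^{1/2-\varepsilon})}$ on interval graphs. The same holds for permutation graphs.*

Third, anti-matchings show that Theorem 1 does not extend to larger mim-width.

**Theorem 3.** *Unless SH fails, there is no $\varepsilon>0$ such that Max Cut can be solved in time $2^{O(n^{1-\varepsilon})}$ on graphs given with a decomposition of mim-width at most two.*

**Related work.** Max Cut remains NP-complete on interval graphs with four [11] or two [4] interval lengths. Approximation schemes for interval graphs were found very recently [2, 9]. Theorem 1 also applies to leaf powers given with a leaf root, since they have mim-width one [15].

Several of our tools are borrowed.

- Estimating neighborhoods and fixing the vertices with a clear preference goes back to approximation schemes for dense instances [3].
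- The minimax and sampling argument of Lemma 9 follows boosting [13], the hard-core lemma [14], and sparse strategies for zero-sum games [18].
- Dynamic programming over neighbor counts appears in [8, 12].
- The layout in Section 4, with heavy vertex gadgets linked to edge tests by long intervals, is that of Adhikary et al. [1].

**Organization of the paper.** Section 2 fixes notation. Section 3 contains the algorithm. Sections 4 and 5 prove Theorems 2 and 3, respectively.

## 2 Preliminaries

Graphs are simple unless called multigraphs, and $G=(V,E)$ has $n\ge2$ vertices. A set is *complete* (*anticomplete*) to a disjoint set if all (no) edges between them are present.

We encode a partition by an *assignment* $x\in\{-1,1\}^V$ and write $x(S)=\sum_{v\in S}x_v$. The *energy* of $x$ is $\sum_{uv\in E}x_ux_v$. It equals $|E|$ minus twice the number of crossed edges, so maximum cuts are the assignments of minimum energy. We call these *optimal*.

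Let $A$ be the adjacency matrix of $G$ plus the identity matrix. Then $x^\top Ax$ equals $n$ plus twice the energy. The *field* of $x$ at $v$ is $(Ax)_v=x(N[v])$. For $Z\subseteq V$, the vector $x_Z$ agrees with $x$ on $Z$ and is zero elsewhere.

**Observation 4.** *If $x$ is optimal, then every $Z\subseteq V$ satisfies*
$$x_Z^\top Ax_Z\ \ge\ \sum_{v\in Z}x_v(Ax)_v .$$
*In particular, every vertex $v$ satisfies $x_v(Ax)_v\le1$, that is, $x_v\cdot x(N(v))\le0$.*

*Proof.* Expand $(x-2x_Z)^\top A(x-2x_Z)\ge x^\top Ax$. ∎

The cancellation from [6] takes the following form.

**Observation 5.** *Let $S,T$ be disjoint and let $x(S)=0$. If every vertex of $T$ is complete or anticomplete to $S$, then the edges between $S$ and $T$ contribute zero to the energy.*

For disjoint $L,R\subseteq V$, let $G[L,R]$ be the bipartite graph of the edges between $L$ and $R$. A *decomposition* of $G$ is a rooted binary tree with leaf set $V$. For a node $\tau$, let $V_\tau$ be the set of leaves below it. The *mim-width* of the decomposition is the largest size of an induced matching in any of the graphs $G[V_\tau,V\setminus V_\tau]$.

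A bipartite graph with no induced matching of size two is a *chain graph*. If $G[L,R]$ is a chain graph, then the sets $N(w)\cap L$ for $w\in R$ are nested. Hence $L$ can be ordered so that they are all suffixes.

Interval and permutation models can be computed in polynomial time [7, 19]. Order the vertices by their left endpoints, or along the top line of the permutation model. Adjacency between a vertex of a prefix and a later vertex is then decided by a single comparison of coordinates. So each prefix forms a chain graph with the remaining vertices, which gives a decomposition of mim-width at most one [5].

Our reductions start from the following consequence of known results.

**Theorem 6** (see [20, 21])**.** *Unless SH fails, there is no $\varepsilon>0$ such that the maximum cut size of a loopless multigraph with $m$ edges can be computed in time $2^{O(m^{1-\varepsilon})}$.*

Indeed, a CNF formula of length $s$ reduces to an instance of Positive Not-All-Equal 3-SAT with $O(s)$ clauses, each on three distinct variables (see [20, Table 1]). Replace every clause by a triangle on its variables. A cut crosses two edges of the triangle if the clause is satisfied, and none otherwise.

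## 3 Algorithm for mim-width one

The algorithm first guesses all fields of an optimal assignment up to an error of about $\sqrt n$. This fixes every vertex with a large field. We then show that the remaining vertices can act across a chain cut in only $2^{\tilde O(\sqrt n)}$ ways, which makes dynamic programming possible.

### 3.1 Estimating the fields

**Lemma 7.** *Given a decomposition of mim-width at most one, in time $2^{O(\sqrt n\log^2n)}$ we can compute an integer $\Delta=O(\sqrt n\log n)$ and a list of integer vectors with the following property. For every assignment $x$, some vector $g$ in the list satisfies $\|g-Ax\|_\infty\le\Delta$. For interval graphs, we can achieve $\Delta=O(\sqrt n)$ in time $2^{O(\sqrt n\log n)}$.*

*Proof.* Let $\rho=\lceil\sqrt n\rceil$ and $\ell=\lceil\log_{3/2}n\rceil$. Consider $S\subseteq V$ with $|S|\ge2$. Walk down from the root, always entering a child with the most vertices of $S$, until reaching a node $\tau$ with $|S\cap V_\tau|\le2|S|/3$. Then $|S\cap V_\tau|>|S|/3$. We *split* $S$ into $S\cap V_\tau$ and $S\setminus V_\tau$. These two parts form a chain graph.

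Starting from $V$, split recursively until only singletons remain. Every vertex takes part in at most $\ell$ splits, and any two vertices are separated by exactly one split.

For each part $Q$ of each split, order $Q$ so that the vertices of the other part are adjacent to suffixes of $Q$. Starting from the end, cut $Q$ into *pieces* of exactly $\rho$ consecutive vertices, leaving fewer than $\rho$ unused. There are at most $\ell n/\rho$ pieces in total. We try all ways to assign an integer from $[-\rho,\rho]$ to every piece, which gives $2^{O(\sqrt n\log^2n)}$ guesses.

For each guess, define $g_v$ as follows. In each split involving $v$, take the pieces of the opposite part that are contained in $N(v)$, and add up their values over all these splits. Suppose every piece $P$ has received the value $x(P)$. Then each split causes an error of at most $\rho-1$, and omitting $x_v$ causes an error of one. So $\Delta=\rho\ell$ works.

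In an interval model, $N[v]$ is the set of intervals that start no later than $v$ ends, minus its subset of intervals that end before $v$ starts. These sets are prefixes of the orders by left and by right endpoints. Cutting only these two orders into pieces gives at most $2\sqrt n$ pieces and $\Delta=2\rho$. ∎

### 3.2 Ambiguous sets

In Sections 3.2 and 3.3 we fix an optimal assignment $x$, an integer $\delta\ge0$, and a set $U\subseteq V$ such that $|(Ax)_v|\le\delta$ for all $v\in U$. We put
$$t=16(\delta+1).$$
A vector $z\in\mathbb R^V$ is *admissible* if it vanishes outside $U$ and $0\le x_vz_v\le1/t$ for all $v$. Such a vector describes a fractional change of $x$.

**Lemma 8.** *Every admissible $z$ satisfies $z^\top Az\ge-\|z\|_1/16$.*

*Proof.* Put every vertex $v$ into a random set $Z$ independently with probability $t|z_v|$. Since $A$ has ones on its diagonal,
$$\mathbb E[x_Z^\top Ax_Z]=t^2z^\top Az+\sum_v\bigl(t|z_v|-t^2z_v^2\bigr)\le t^2z^\top Az+t\|z\|_1 .$$
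By Observation 4, the left-hand side is at least $-\delta\,\mathbb E|Z|=-\delta t\|z\|_1$. Hence $z^\top Az\ge-(\delta+1)\|z\|_1/t$. ∎

For $S\subseteq U$, let $S^+$ and $S^-$ be the sets of vertices of $S$ with sign $1$ and $-1$. A probability distribution on vertices is *spread* if no vertex has probability more than $1/t$. We call $S$ *ambiguous* if there are spread distributions $p$ on $S^+$ and $q$ on $S^-$ with
$$\|A(p-q)\|_\infty\le\tfrac1{32}.$$
So $p$ and $q$ form an approximate version of a cancelling pair. A set with fewer than $t$ vertices of some sign is not ambiguous.

We first show that $x$ has a short description on every set that is not ambiguous. Let $k=\lceil10^4\ln(2n)\rceil$. For $\mu\in\mathbb Z^V$ with $\|\mu\|_1\le k$ and an integer $\theta\in[-k,k]$, the corresponding *threshold assignment* gives sign $1$ exactly to the vertices $v$ with $(A\mu)_v\ge\theta$. Let $\mathcal C$ be the set of assignments that differ from a threshold assignment in at most $2t$ vertices. This set depends only on $G$ and $t$, and it can be listed in time $n^{O(t+\log n)}$.

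**Lemma 9.** *If $S\subseteq U$ is not ambiguous, then some $y\in\mathcal C$ agrees with $x$ on $S$.*

*Proof.* Both constant assignments are threshold assignments, obtained with $\mu=0$. So we may assume $|S^+|,|S^-|\ge t$. The pairs $(p,q)$ of spread distributions on $S^+$ and $S^-$ then form a non-empty polytope. On this polytope,
$$\max_{\|\lambda\|_1\le1}\lambda^\top A(p-q)=\|A(p-q)\|_\infty>\tfrac1{32}.$$
By the minimax theorem, a single $\lambda$ with $\|\lambda\|_1\le1$ satisfies $\lambda^\top A(p-q)>1/32$ for all such pairs. Put $\varphi=A\lambda\in[-1,1]^V$.

Let $\alpha$ be the $t$-th smallest value of $\varphi$ on $S^+$, and let $\beta$ be the $t$-th largest value on $S^-$. Choose $p$ uniform on $t$ vertices of $S^+$ with the smallest values, and $q$ uniform on $t$ vertices of $S^-$ with the largest values. This shows $\alpha-\beta>1/32$.

Now draw $k$ independent random vectors. Each is the unit vector of $v$ multiplied by $\operatorname{sgn}\lambda_v$ with probability $|\lambda_v|$, and it is zero with the remaining probability. Let $\mu$ be their sum. By Hoeffding's inequality, for each $v$ we have $|(A\mu)_v/k-\varphi_v|\ge1/64$ with probability at most $2e^{-k/8192}<1/n$. So for some outcome $\mu$, all these deviations are smaller than $1/64$.

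Take this $\mu$ and $\theta=\lceil k(\alpha+\beta)/2\rceil$. The threshold assignment gives sign $1$ to all $v$ with $\varphi_v\ge\alpha$, and sign $-1$ to all $v$ with $\varphi_v\le\beta$. It therefore differs from $x$ on fewer than $2t$ vertices of $S$. Correcting these vertices gives $y$. ∎

The next lemma is the core of the algorithm. It makes no assumption on the edges inside the four sets or between $S_1$ and $S_2$.

**Lemma 10.** *There are no pairwise disjoint sets $S_1,S_2,W,W'\subseteq U$ such that*

1. *$S_1$ and $S_2$ are ambiguous,*
2. *$|W|\ge4t$ and $W$ is complete to $S_1\cup S_2$, and*
3. *$|W'|\ge2t$ and $W'$ is anticomplete to $S_1$ and complete to $S_2$.*

*Proof.* Suppose such sets exist. Let $p_i,q_i$ witness that $S_i$ is ambiguous, and put $d_{ij}=p_i^\top Ap_j\in[0,1]$. Define the admissible vectors $r_i(1)=p_i$ and $r_i(-1)=-q_i$. The entries of $r_i(s)$ sum to $s$.

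For signs $s_1,s_2$, let $y=r_1(s_1)+r_2(s_2)$ and $y_0=s_1p_1+s_2p_2$. We have $\|A(y-y_0)\|_\infty\le2/32$ and $\|y+y_0\|_1\le4$. Since $y^\top Ay-y_0^\top Ay_0=(y+y_0)^\top A(y-y_0)$, we obtain
$$y^\top Ay\le d_{11}+d_{22}+2s_1s_2d_{12}+\tfrac14. \tag{1}$$

Choose $2t$ vertices of $W$ with a common sign $s$, and let $u$ be the uniform distribution on them. Take $s_1=s_2=-s$ and $z=y+2su$. Then $z$ is admissible, $\|z\|_1=4$, and $u^\top Ay=-2s$. As $u^\top Au\le1$, we have $z^\top Az\le y^\top Ay-8+4$. Lemma 8 and (1) give
$$d_{11}+d_{22}+2d_{12}\ \ge\ 4-\tfrac14-\tfrac4{16}=\tfrac{56}{16}. \tag{2}$$

Next choose $t$ vertices of $W'$ with a common sign $s$, and let $u$ be uniform on them. Take $s_1=s$, $s_2=-s$, and $z=y+su$. Then $z$ is admissible, $\|z\|_1=3$, and $u^\top Ay=-s$. Hence $z^\top Az\le y^\top Ay-2+1$, and so
$$d_{11}+d_{22}-2d_{12}\ \ge\ 1-\tfrac14-\tfrac3{16}=\tfrac9{16}. \tag{3}$$

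Adding (2) and (3) yields $2(d_{11}+d_{22})\ge65/16>4$, a contradiction. ∎

### 3.3 Traces on chain cuts

For disjoint $L,R\subseteq V$ and a vector $y$ supported on $L$, the *trace* of $y$ on $R$ is the restriction of $Ay$ to $R$.

**Lemma 11.** *Let $L,R\subseteq U$ be disjoint such that $G[L,R]$ is a chain graph. Given only $G,L,R,t$, in time $n^{O(t+\log n)}$ we can compute a family $\mathcal F(L,R)$ that contains the trace of $x_L$ on $R$.*

*Proof.* If $|R|\le4t$, we list all integer vectors on $R$ with entries in $[-n,n]$. So assume $|R|>4t$.

Order $L$ as $u_1,\dots,u_h$ so that all neighborhoods of vertices of $R$ in $L$ are suffixes. Write $L[i,j]=\{u_i,\dots,u_j\}$, which is empty for $j<i$. For $w\in R$, define $f(w)\in\{1,\dots,h+1\}$ by $N(w)\cap L=L[f(w),h]$. The trace at $w$ is $x(L[f(w),h])$.

Let $R_0$ consist of $4t$ vertices of $R$ with the smallest values of $f$, and let $i_0$ be the largest of these values. Then $R_0$ is complete to $L[i_0,h]$, and $f(w)\ge i_0$ for all $w\in R\setminus R_0$. Among the indices $i_0,\dots,h+1$, let

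- $i_1$ be the largest such that $L[i_0,i_1-1]$ is not ambiguous, and
- $i_2$ be the smallest such that $L[i_2,h]$ is not ambiguous.

Both exist because the empty set is not ambiguous. Put $R_1=\{w\in R\setminus R_0: i_1<f(w)<i_2\}$.

We claim that $|R_1|<2t$. If $R_1\neq\emptyset$, then $i_0\le i_1<i_2-1\le h$. By the choice of $i_1$ and $i_2$, the disjoint sets $S_1=L[i_0,i_1]$ and $S_2=L[i_2-1,h]$ are both ambiguous. The set $R_1$ is anticomplete to $S_1$ and complete to $S_2$. So the claim follows from Lemma 10 with $W=R_0$ and $W'=R_1$.

By Lemma 9, there are $y,y'\in\mathcal C$ that agree with $x$ on $L[i_0,i_1-1]$ and on $L[i_2,h]$, respectively. For $w\in R\setminus(R_0\cup R_1)$, the trace at $w$ equals
$$\begin{cases}x(L[i_0,h])-y(L[i_0,f(w)-1])&\text{if } f(w)\le i_1,\\[2pt] y'(L[f(w),h])&\text{otherwise, as then } f(w)\ge i_2.\end{cases}$$
Thus the trace is determined by $i_1,i_2,y,y'$, the integer $x(L[i_0,h])$, and its fewer than $6t$ entries on $R_0\cup R_1$. We enumerate all $n^{O(t+\log n)}$ possibilities for these data. ∎

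### 3.4 Dynamic programming

*Proof of Theorem 1.* We run the following procedure for every vector $g$ from Lemma 7 and return the best assignment found.

Put $U=\{v:|g_v|\le\Delta+1\}$, $\delta=2\Delta+1$, and $t=16(\delta+1)$. Let $x^0$ be zero on $U$, and let $x^0_v=-\operatorname{sgn}g_v$ for $v\notin U$. For a node $\tau$, put $L_\tau=U\cap V_\tau$ and $R_\tau=U\setminus V_\tau$. These two sets form a chain graph, and we compute $\mathcal F(L_\tau,R_\tau)$ by the procedure of Lemma 11.

A *partial solution* at $\tau$ is a vector $y$ with entries $\pm1$ on $L_\tau$ and zeros elsewhere. Its *cost* is
$$c(y)=y^\top Ay+2y^\top Ax^0 .$$
We compute a table of partial solutions for every node, from the leaves upwards. At a leaf, the candidates are all partial solutions, of which there are at most two. At an inner node, the candidates are the sums $y_1+y_2$ of one entry from the table of each child. We discard the candidates whose trace on $R_\tau$ is not in $\mathcal F(L_\tau,R_\tau)$, and we keep one cheapest candidate for each remaining trace. For an entry $y$ at the root, we report the assignment $y+x^0$.

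For correctness, let $x$ be optimal and consider a vector $g$ with $\|g-Ax\|_\infty\le\Delta$. For $v\notin U$, the field $(Ax)_v$ has the sign of $g_v$ and absolute value at least two. Hence $x_v=x^0_v$ by Observation 4. For $v\in U$ we have $|(Ax)_v|\le\delta$, so Lemma 11 applies.

We show by induction that the table of $\tau$ contains an entry with the same trace as $x_{L_\tau}$ and no larger cost. By Lemma 11 this trace is never discarded, so it suffices to find such a candidate. At a leaf, $x_{L_\tau}$ is itself a candidate.

Let $\tau$ have children $\tau_1,\tau_2$. Write $x_i=x_{L_{\tau_i}}$, and let $y_i$ be the entry provided by induction. Since $R_\tau\subseteq R_{\tau_1}\cap R_{\tau_2}$, the vectors $y_1+y_2$ and $x_1+x_2$ have the same trace on $R_\tau$. Since $L_{\tau_1}\subseteq R_{\tau_2}$ and $L_{\tau_2}\subseteq R_{\tau_1}$, we also have
$$y_1^\top Ay_2=y_1^\top Ax_2=x_1^\top Ax_2 .$$
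Therefore $c(y_1+y_2)=c(y_1)+c(y_2)+2y_1^\top Ay_2\le c(x_1+x_2)$, which completes the induction.

At the root, $(y+x^0)^\top A(y+x^0)$ differs from $c(y)$ by a term independent of $y$. So the reported assignment is optimal.

Each vector $g$ takes time $n^{O(\Delta+\log n)}$. Together with Lemma 7, this gives total time $2^{O(\sqrt n\log^2n)}$ in general and $2^{O(\sqrt n\log n)}$ for interval graphs. ∎

## 4 Lower bound for interval graphs and permutation graphs

Fix a loopless multigraph $H$ with $m\ge1$ edges and vertices $v_1,\dots,v_N$. We may assume that no vertex is isolated, so $N\le2m$. For every edge $e=uv$, fix one endpoint $u$ as the first one. For $z\in\{-1,1\}^{V(H)}$, let $\operatorname{cut}(z)$ be the number of crossed edges of $H$. Put $M=10^6m$.

### 4.1 Basic gadgets

We use two types of gadgets. Each comes with a *pattern* of signs for its classes.

- The *path gadget* consists of cliques $K_1,K_2,K_3,K_4$ of sizes $M,2M,2M,M$. Consecutive cliques are complete to each other, and there are no further edges. Its pattern is $(1,-1,1,-1)$.
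- The *tripartite gadget* is the complete tripartite graph with classes $K_1,K_2,K_3$ of sizes $M,2M,M$. Its pattern is $(1,-1,1)$.

A gadget is *in state* $s\in\{-1,1\}$ if each of its vertices has $s$ times the sign prescribed by the pattern. In either state, its signs sum to zero.

**Lemma 12.** *Let a gadget be an induced subgraph of a graph in which every gadget vertex has at most $4m$ neighbors outside the gadget. Then every optimal assignment $x$ puts the gadget in one of its two states.*

*Proof.* Let $y_i=x(K_i)/M$. Up to an additive constant, the edges inside the gadget have energy $M^2D(y)/2$. For the path gadget,
$$D(y)=\tfrac12(2y_1+y_2)^2+(y_2+y_3)^2+\tfrac12(y_3+2y_4)^2+(1-y_1^2)+\tfrac12(4-y_2^2)+\tfrac12(4-y_3^2)+(1-y_4^2),$$
which expands to $6+\sum_iy_i^2+2\sum_{i\le3}y_iy_{i+1}$. For the tripartite gadget,
$$D(y)=(y_1+y_2+y_3)^2+(1-y_1^2)+(4-y_2^2)+(1-y_3^2).$$
All summands are non-negative, and they vanish in both states.

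At most $24Mm$ edges leave the gadget. Resetting the gadget to a state therefore raises their energy by at most $48Mm$. By optimality, $D(y)\le96m/M<10^{-4}$.

The summands that are not squares force every $|y_i|$ to be within $2\cdot10^{-4}$ of $|K_i|/M$. The squares then force the signs of the $y_i$ to be $s$ times the pattern, for some $s$.

In state $s$, the gadget neighbors of any gadget vertex $w$ have a sum of absolute value at least $M$, with sign opposite to that of $w$. Passing to $x$ changes this sum by at most $10^{-3}M+2$, and the outside neighbors contribute at most $4m$. So $x(N(w))$ has the same sign as this sum. By Observation 4, the vertex $w$ has the sign required by state $s$. ∎

### 4.2 Construction

Each vertex of $H$ is represented by a gadget. Its state is carried to the incident edges by pairs of vertices with opposite signs, so that it is invisible to everything a pair passes on the way. Formally, we construct two graphs $G_{\mathrm{int}}$ and $G_{\mathrm{perm}}$ with the following vertices.

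- For each $v\in V(H)$ there is a gadget $\Gamma_v$. It is a path gadget in $G_{\mathrm{int}}$ and a tripartite gadget in $G_{\mathrm{perm}}$.
- For each edge $e$ and each endpoint $v$ of $e$, there are two *connectors* $c^+_{v,e}$ and $c^-_{v,e}$.
- For each edge $e$ there is a *probe* $p_e$.

The *entry order* lists the connectors of $v_1,\dots,v_N$ in turn. For each vertex it lists first all $c^+$-connectors and then all $c^-$-connectors. The *exit order* lists, for each edge $e=uv$ in turn,
$$c^-_{u,e},\quad c^+_{v,e},\quad p_e,\quad c^-_{v,e},\quad c^+_{u,e}.$$

The edges outside the gadgets are as follows.

1. The connectors of $v_i$ are complete to $\Gamma_{v_j}$ for all $j>i$.
2. In a path gadget $\Gamma_v$, the connector $c^+_{v,e}$ is complete to $K_4$, and $c^-_{v,e}$ is complete to $K_3\cup K_4$. In a tripartite gadget $\Gamma_v$, the connector $c^+_{v,e}$ is complete to $K_2\cup K_3$, and $c^-_{v,e}$ is complete to $K_3$.
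3. Each probe is adjacent to the connectors that follow it in the exit order.
4. In $G_{\mathrm{int}}$, the connectors form a clique. In $G_{\mathrm{perm}}$, two connectors are adjacent if the entry and exit orders disagree on them.

Both graphs have at most $6MN+5m=O(m^2)$ vertices.

### 4.3 Correctness of the reduction

**Lemma 13.** *For each of the two graphs, we can compute in polynomial time a number $E_0$ such that its minimum energy is $E_0-2\max_z\operatorname{cut}(z)$.*

*Proof.* Call an assignment *canonical for $z$* if every $\Gamma_v$ is in state $z_v$ and every $c^\pm_{v,e}$ has sign $\pm z_v$. The probes are unrestricted.

Let $x$ be optimal. There are $4m$ connectors, so by Lemma 12 every $\Gamma_v$ is in some state $z_v$. The neighbors of $c^\pm_{v,e}$ in $\Gamma_v$ sum to $\mp Mz_v$. Its neighbors in other gadgets sum to zero, and it has at most $5m<M$ further neighbors. By Observation 4, the assignment $x$ is canonical.

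Now consider any assignment that is canonical for some $z$. We claim that the edges not incident with a probe have a total energy $E_0$ independent of $z$. An edge whose endpoints belong to the same vertex $v$ of $H$ contributes a fixed multiple of $z_v^2=1$. The edges between connectors and gadgets of other vertices contribute zero by Observation 5.

It remains to consider two pairs $\{c^+_{u,e},c^-_{u,e}\}$ and $\{c^+_{v,e'},c^-_{v,e'}\}$ with $u\ne v$. In $G_{\mathrm{int}}$ they are complete to each other. In the entry order, one pair precedes the other. In the exit order, one pair precedes the other if $e\ne e'$, and one lies between the members of the other if $e=e'$. So in $G_{\mathrm{perm}}$, too, one of the pairs is such that each member of the other is complete or anticomplete to it. In both graphs, Observation 5 shows that the edges between the pairs contribute zero. This proves the claim, and $E_0$ can be computed using any $z$.

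The neighbors of the probe $p_e$ for $e=uv$ are $c^-_{v,e}$, $c^+_{u,e}$, and both members of every pair of a later edge. They sum to $z_u-z_v$. Probes are pairwise non-adjacent, so their best total contribution is $-\sum_{e=uv}|z_u-z_v|=-2\operatorname{cut}(z)$. ∎

### 4.4 Construction of the models

**Lemma 14.** *The graph $G_{\mathrm{int}}$ is an interval graph, and $G_{\mathrm{perm}}$ is a permutation graph.*

*Proof.* For $G_{\mathrm{int}}$, represent the four classes of $\Gamma_{v_i}$ by copies of $[0,2]$, $[1,4]$, $[3,6]$, $[5,7]$, all shifted by $8i$. Give the $j$-th element of the exit order the position $8N+8+j$. A probe is an interval of length $1/2$ that starts at its position. A connector ends at its position. It starts at $8i+6.5$ if it is a $c^+$-connector of $v_i$, and at $8i+4.5$ if it is a $c^-$-connector of $v_i$. The intersections outside the gadgets are exactly those in items 1–4.

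For $G_{\mathrm{perm}}$, we give two orders of the vertices whose disagreements are the edges.

- The top order lists, for $i=1,\dots,N$ in turn, the class $K_1$ of $\Gamma_{v_i}$, the $c^+$-connectors of $v_i$, the class $K_2$, the $c^-$-connectors of $v_i$, and the class $K_3$. The connectors appear in the entry order. The top order ends with all probes, sorted as in the exit order.
- The bottom order lists the classes $K_3,K_2,K_1$ of $\Gamma_{v_i}$ for $i=1,\dots,N$ in turn, followed by the exit order.

Each class is ordered in the same way on both lines, so the gadgets are as required. A connector disagrees with exactly the gadget vertices that follow it in the top order, which gives items 1 and 2. A probe disagrees with exactly the connectors that follow it in the bottom order, which gives item 3. Item 4 holds by definition. ∎

*Proof of Theorem 2.* Suppose that Max Cut can be solved in time $2^{O(n^{1/2-\varepsilon})}$ on one of the two classes, where we may assume $\varepsilon<1/2$. By Lemmas 13 and 14, we can then compute the maximum cut size of $H$ in time $2^{O(m^{1-2\varepsilon})}$. By Theorem 6, SH fails. ∎

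## 5 Lower bound for mim-width two

Once anti-matchings are available, as in [6], the probes are unnecessary and the gadgets can be small. Let $H$ be as in Section 4. We construct a graph $G^*$ as follows.

For each $v\in V(H)$, create independent sets $P_v^+$ and $P_v^-$, each of size $D_v=2\deg(v)+2$. Create also the sets $C_v^\pm=\{c^\pm_{v,e}:e\text{ is incident with }v\}$ of connectors. These four sets form the *block* of $v$.

Add all edges between $P_v^+$ and $P_v^-$, between $P_v^+$ and $C_v^-$, and between $P_v^-$ and $C_v^+$. We call these edges *local*. Finally, make the set $C$ of all connectors a clique, and for each edge $e=uv$ of $H$ delete the edge $c^+_{u,e}c^-_{v,e}$. The deleted edges form a matching, and $G^*$ has at most $20m$ vertices.

**Lemma 15.** *If $G^*$ has $\Lambda$ local edges, then its minimum energy is $-\Lambda-m-2\max_z\operatorname{cut}(z)$.*

*Proof.* The energy of an assignment $x$ is
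$$\sum_{ab\text{ local}}x_ax_b\ +\ \frac{x(C)^2-4m}{2}\ -\sum_{e=uv}x_{c^+_{u,e}}\,x_{c^-_{v,e}}. \tag{4}$$
Call the block of $v$ *good* if, for some sign $z_v$, all vertices of $P_v^+\cup C_v^+$ have sign $z_v$ and all vertices of $P_v^-\cup C_v^-$ have sign $-z_v$. If all blocks are good, then (4) equals $-\Lambda-2m+\sum_{e=uv}z_uz_v=-\Lambda-m-2\operatorname{cut}(z)$. So it suffices to show that all blocks are good in an optimal assignment.

Suppose the block of $v$ is not good. We claim that more than $\deg(v)$ of its local edges are not crossed. Choose $z_v$ so that the numbers $a$ and $b$ of deviating vertices in $P_v^+$ and $P_v^-$ satisfy $a+b\le D_v$. The number of uncrossed edges between these two sets is
$$D_v(a+b)-2ab\ \ge\ D_v(a+b)/2 .$$
This exceeds $\deg(v)$ if $a+b\ge1$. If $a+b=0$, then some connector deviates, and none of its $D_v$ local edges is crossed. The claim follows.

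Now make all blocks good, leaving the good ones unchanged. For each changed block, say that of $v$, the first term of (4) decreases by more than $2\deg(v)$, while the third term increases by at most $2\deg(v)$. The second term attains its minimum. So the energy strictly decreases if any block was changed. ∎

**Lemma 16.** *A decomposition of $G^*$ of mim-width at most two can be computed in polynomial time.*

*Proof.* Give the block of each $v$ its own subtree, whose root has children for $X_v^+=P_v^+\cup C_v^+$ and $X_v^-=P_v^-\cup C_v^-$. Complete the tree arbitrarily. Every set $V_\tau$ is then a union of blocks or a subset of some $X_v^\pm$.

Suppose that $G^*[V_\tau,V(G^*)\setminus V_\tau]$ has an induced matching of size three. Every connector is non-adjacent to at most one other connector, so the three edges cannot all lie within $C$. Hence one of them is local. Then $V_\tau$ is not a union of blocks, so by symmetry $V_\tau\subseteq X_v^+$ for some $v$. The other endpoint of the local edge lies in $X_v^-$ and is adjacent to all of $X_v^+$. So the matching is not induced, a contradiction. ∎

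*Proof of Theorem 3.* By Lemmas 15 and 16, an algorithm with running time $2^{O(n^{1-\varepsilon})}$, where we may assume $\varepsilon<1$, computes the maximum cut size of $H$ in time $2^{O(m^{1-\varepsilon})}$. By Theorem 6, SH fails. ∎

## 6 Conclusion

Under SH, the optimal exponent for Max Cut is $1/2$ on interval graphs, on permutation graphs, and on graphs given with a decomposition of mim-width one. At mim-width two it jumps to $1$. Our upper and lower bounds differ only by lower-order factors in the exponent. Can the logarithmic factors in Theorem 1 be removed?

Circular-arc graphs and circle graphs are natural next cases. They contain interval graphs and permutation graphs, respectively, so Theorem 2 applies to them. Theorem 1 does not cover them. Is their exponent $1/2$ as well?

Finally, the changes used in Lemma 10 alter the sizes of the two sides. It would be interesting to find a size-preserving variant, which could extend the algorithm to bisection problems.
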